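\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\E}{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fbs}{\operatorname{fbs}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Variance Bounds for Stream Expression Cardinalities\\ Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta, Lang, Rhodes, and Thaler showed that samples of $m$ distributed streams can be combined into unbiased estimates for set expressions when the samplers are $1$-Good. Their variance bound also requires the samplers to be monotone. We remove this requirement. We give a family of unbiased combining rules with explicit variance bounds for all $1$-Good samplers and all set expressions, and prove that every unbiased rule is matched in the worst case by a member of the family. For nonnegative estimators, the optimal variance overhead is exactly the fractional block sensitivity of the expression. We then bound the multi-stream variance of the non-monotone Alpha Algorithm on arbitrary overlapping streams. For unions, one of our rules meets the bound previously known for disjoint streams. Under the original combining rule, the worst-case loss tends to a factor of $3.5189\ldots$ as the sketch size grows.
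\end{abstract}

\section{Introduction}

Suppose that each of $m$ sensors watches a stream of user identifiers, and retains those whose hash values fall below a threshold of its own choosing. An analyst later asks how many users with some property $P$ were seen by at least one sensor, or by all of them, or by at least three. The analyst knows how accurate each sample is for questions about its own stream. How accurate can the combined answer be?

The Theta-Sketch Framework of Dasgupta, Lang, Rhodes, and Thaler \cite{DLRT} answers such queries with the rule ThetaUnion, which cuts every sample down to the smallest of the $m$ thresholds. The resulting estimate $\hat n^U_P$ is unbiased if the thresholds satisfy a condition called \emph{$1$-Goodness}. The main variance theorem of the framework \cite[Theorem 3.12]{DLRT} assumes in addition that all sensors run one algorithm, and that this algorithm is \emph{monotone}. It concludes that
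\begin{equation}\label{eq:dlrt}
\sigma^2(\hat n^U_P)\le \sigma^2(\hat n^*_P),
\end{equation}
where $\hat n^*_P$ is the estimate the algorithm would produce on the concatenation of the streams.

Our goal is to find the best variance bounds that follow from $1$-Goodness alone, with complete freedom in the choice of combining rule.

\runin{The Need to Go Beyond Monotonicity.}
Monotonicity compares the thresholds of different streams under every hash function, and it can fail when the threshold depends on the order of arrival. The Alpha Algorithm of \cite{DLRT} is an example. Its multi-stream variance was bounded in \cite{DLRT} for pairwise disjoint streams, and studied experimentally otherwise. Inequality~\eqref{eq:dlrt} also says nothing about sensors that run different algorithms.

\runin{The Role of the Set Expression.}
ThetaUnion uses the same threshold for every expression. Without monotonicity, it can have $m$ times the variance of a single sensor. We show that the unavoidable part of this loss depends on the expression. For nonnegative estimators, the optimal factor is $1$ for a union and $m$ for an intersection. For the query ``in at least $r$ streams,'' an identifier that lies in $s\ge r$ streams incurs the factor $s/(s-r+1)$. Estimators that may be negative offer further tradeoffs, and we characterize these too.

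\section{Preliminaries, Background, and Contributions}

\subsection{Notation and Assumptions}

\noindent\textbf{Streams and Queries.}
The streams are $A_1,\dots,A_m$, their concatenation is $A^*$, and $U$ is the set of identifiers that occur in them. A stream $A$ has $n_A$ distinct identifiers. The \emph{pattern} of identifier $\ell$ is $b_\ell=\{j:\ell\in A_j\}\subseteq[m]$. A query consists of a set $P$ of identifiers and a function $f:2^{[m]}\to\mathbb R$ with $f(\emptyset)=0$. Its answer is
\[
n_{P,f}=\sum_{\ell\in P}f(b_\ell).
\]
Set expressions are the case in which $f$ takes values in $\{0,1\}$.

\runin{Hash Values and Sketches.}
As in \cite{DLRT}, the hash values $x_\ell$ are independent and uniform on $(0,1)$. Sensor $j$ applies a measurable \emph{threshold choosing function} (TCF) to its hashed stream, and obtains $\theta_j\in(0,1]$. Its sketch consists of $\theta_j$ and the sample $S_j=\{\ell\in A_j:x_\ell<\theta_j\}$, with hash values attached. Different sensors may use different TCFs. The TCFs may also read a shared random seed that is independent of $(x_\ell)_{\ell\in U}$, such as the hash of a reserved identifier.

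\subsection{Prior Art: The Theta-Sketch Framework}

This section recalls what we need from \cite{DLRT}. Other work is discussed in Section~\ref{sec:prior}.

\begin{definition}[$1$-Goodness]
A threshold $\theta$ is $1$-Good if, for every $\ell$ and every setting of the seed and of the other hash values, there is an $F_\ell\in(0,1]$ such that
\[
x_\ell<F_\ell\ \Rightarrow\ \theta=F_\ell,
\qquad\qquad
x_\ell\ge F_\ell\ \Rightarrow\ \theta\le x_\ell .
\]
A TCF is $1$-Good if its threshold is $1$-Good on every stream.
\end{definition}

Thus $F_\ell$ is the limit of $\theta$ as $x_\ell\to0$, and $F_\ell=\theta$ if $\ell$ is not in the stream. Constant thresholds, KMV, Adaptive Sampling, and the Alpha Algorithm are all $1$-Good \cite{DLRT}. A TCF $T$ is \emph{monotone} if $T(A_0\circ A_1\circ A_2)\le T(A_1)$ for all streams and all hash functions, where $\circ$ denotes concatenation.

\runin{Single-Sensor Variances.}
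Let $M_\ell(t)=\one[x_\ell<t]/t$. For constants $s,t\in(0,1]$,
\begin{equation}\label{eq:moments}
\E M_\ell(t)=1,\qquad \E\,M_\ell(s)M_\ell(t)=1/\max(s,t).
\end{equation}
If $\theta$ is $1$-Good then $M_\ell(\theta)=M_\ell(F_\ell)$, and $F_\ell$ is independent of $x_\ell$. So $M_\ell(\theta)$ has mean $1$ and variance $\E(1/F_\ell)-1$. Write $F_{j,\ell}$ for the value $F_\ell$ of sensor $j$, and put
\[
Z_{j,\ell}=1/F_{j,\ell}-1,\qquad v_{j,\ell}=\E Z_{j,\ell},\qquad \mathbf v_\ell=(v_{1,\ell},\dots,v_{m,\ell}).
\]
For $\ell\in A_j$, the number $v_{j,\ell}$ is the variance of sensor $j$'s own estimate for $\ell$. We write $v_\ell(A)$ for the same quantity when a given TCF is run on a stream $A$. These numbers are assumed finite throughout.

In this notation, $\hat n^U_P=\sum_{\ell\in P\cap U}M_\ell(\min_j\theta_j)$ and $\hat n^*_P=\sum_{\ell\in P\cap U}M_\ell(\theta^*)$, where $\theta^*$ is the threshold of $A^*$. ThetaUnion handles a set expression $f$ by restricting $P$ to the identifiers with $f(b_\ell)=1$.

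\subsection{Overview of Guess Rules}

If $x_\ell<\theta_j$, then sketch $j$ reveals whether $\ell\in A_j$. The smaller $x_\ell$ is, the more of the pattern $b_\ell$ is revealed. Our rules read the sketches in order of decreasing threshold and keep a running guess of $f(b_\ell)$. Each time the guess changes, the change is divided by the current threshold and added to the estimate. A sensor with a small threshold then adds variance only if the guess made without it is wrong.

\subsection{Formal Definition of Guess Rules}

\begin{definition}
A \emph{guess function} for $f$ assigns a real number $g(K,a)$ to each pair $a\subseteq K\subseteq[m]$, subject to $g([m],a)=f(a)$ and $g(K,\emptyset)=0$. Sort the sensors so that $\theta_{j_1}\ge\dots\ge\theta_{j_m}$, breaking ties by index, and let $K_i=\{j_1,\dots,j_i\}$. The \emph{guess rule} of $g$ returns $\hat n^g_P=\sum_{\ell\in P\cap U}V_\ell$, where
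\begin{equation}\label{eq:rule}
V_\ell=\sum_{i=1}^m\bigl(g(K_i,b_\ell\cap K_i)-g(K_{i-1},b_\ell\cap K_{i-1})\bigr)\,M_\ell(\theta_{j_i}).
\end{equation}
\end{definition}

The rule can be evaluated from the sketches. The $i$th term vanishes unless $x_\ell<\theta_{j_i}$, and in that case $b_\ell\cap K_i=\{j\in K_i:\ell\in S_j\}$. In particular, $V_\ell=0$ when $\ell$ is in no sample.

The error of the guess when the sensors in $B$ are unread is
\[
d_g(b,B)=f(b)-g([m]\setminus B,\;b\setminus B).
\]
Our variance bound is the value of the following linear program, which has one variable for each nonempty $B\subseteq[m]$:
\begin{equation}\label{eq:phi}
\Phi_g(b,\mathbf v)=\max\Bigl\{\sum_B y_B\,d_g(b,B)^2\ :\ y\ge0,\ \ \sum_{B\ni j}y_B\le v_j\text{ for all }j\Bigr\}.
\end{equation}

\subsection{Summary of Contributions}

Our contributions are as follows.
(1) For arbitrary $1$-Good TCFs, every guess rule is unbiased and has variance at most $\sum_{\ell\in P\cap U}\Phi_g(b_\ell,\mathbf v_\ell)$ (Theorem~\ref{thm:main}).
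(2) These bounds are optimal among all unbiased combining rules, with no loss in the constant (Theorem~\ref{thm:opt}).
(3) Consequently, we characterize the achievable bounds that are linear in the $v_{j,\ell}$, and identify the best bound for nonnegative rules (Corollaries~\ref{cor:linear} and~\ref{cor:fbs}).
(4) For unions, a guess rule achieves the bound in~\eqref{eq:dlrt} under a weaker hypothesis than monotonicity, which the Alpha Algorithm satisfies (Theorems~\ref{thm:union} and~\ref{thm:alphaunion}).
(5) With ThetaUnion and sketch size $k$, the Alpha Algorithm violates~\eqref{eq:dlrt} by a worst-case factor of $1+\Theta(\min\{1,\sqrt{(\ln m)/k}\})$. We find the sharp constants at both ends of this range (Theorem~\ref{thm:alpha}).

\section{Analysis of Guess Rules}

\noindent\textbf{Section Outline.}
Section~\ref{sec:stop} shows that per-identifier estimates remain uncorrelated when they use different thresholds. Section~\ref{sec:upper} proves the variance bound, and Section~\ref{sec:lower} proves its optimality. Sections~\ref{sec:expr} and~\ref{sec:union} apply these results to set expressions and to unions.

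\subsection{$1$-Good Thresholds Are Stopping Times}\label{sec:stop}

Let $\mathcal G_t$ be the $\sigma$-algebra generated by the seed and the variables $x_\ell\one[x_\ell\ge t]$. We let $t$ decrease from $1$ towards $0$, so that $\mathcal G_t$ is a filtration in the time $1/t$. Given $\mathcal G_t$, the hash values below $t$ are independent and uniform on $(0,t)$. Hence $M_\ell(t)$ is a martingale, and so is $M_\ell(t)M_{\ell'}(t)$ for $\ell\ne\ell'$. Both start at $1$, are right-continuous in $1/t$, and are bounded on $[\varepsilon,1]$ for each $\varepsilon>0$.

\begin{lemma}\label{lem:stop}
Every $1$-Good threshold $\theta$ is a stopping time, that is, $\{\theta\ge t\}\in\mathcal G_t$. If $\theta,\theta'$ are $1$-Good with values $F_\ell,F'_\ell$, then $\min(\theta,\theta')$ and $\max(\theta,\theta')$ are $1$-Good with values $\min(F_\ell,F'_\ell)$ and $\max(F_\ell,F'_\ell)$.
\end{lemma}
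\begin{proof}
Suppose that $x_\ell<t\le\theta$. Then $x_\ell<F_\ell=\theta$, so moving $x_\ell$ within $(0,t)$ leaves $\theta$ unchanged. By moving one coordinate at a time, we see that $\theta\ge t$ holds if and only if it holds after every hash value below $t$ is replaced by $t/2$. The latter event is in $\mathcal G_t$.

For the second claim, suppose that $F_\ell\le F'_\ell$. If $x_\ell<F_\ell$, then $(\theta,\theta')=(F_\ell,F'_\ell)$. If $F_\ell\le x_\ell<F'_\ell$, then $\theta\le x_\ell<\theta'=F'_\ell$. If $x_\ell\ge F'_\ell$, then both thresholds are at most $x_\ell$. The claim holds in each case.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $\ell\neq\ell'$, and let $\theta,\theta'$ be $1$-Good thresholds for which $M_\ell(\theta)$ and $M_{\ell'}(\theta')$ have finite variance. Then $\E\,M_\ell(\theta)M_{\ell'}(\theta')=1$.
\end{lemma}
\begin{proof}
First suppose that $\theta,\theta'\ge\varepsilon>0$. Let $\rho=\max(\theta,\theta')$ be the earlier of the two stopping times, and write
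\[
M_\ell(\theta)=M_\ell(\rho)+D,\qquad M_{\ell'}(\theta')=M_{\ell'}(\rho)+D'.
\]
Optional stopping gives $\E\,M_\ell(\rho)M_{\ell'}(\rho)=1$ and $\E(D\mid\mathcal G_\rho)=\E(D'\mid\mathcal G_\rho)=0$. Also $DD'=0$, because one of the two thresholds equals $\rho$. Expanding the product proves the claim.

In general, apply this to $\max(\theta,\varepsilon)$ and $\max(\theta',\varepsilon)$. By Lemma~\ref{lem:stop} and~\eqref{eq:moments},
\[
\E\bigl(M_\ell(\theta)-M_\ell(\max(\theta,\varepsilon))\bigr)^2=\E\Bigl(\frac1{F_\ell}-\frac1{\max(F_\ell,\varepsilon)}\Bigr),
\]
which tends to $0$ with $\varepsilon$ by dominated convergence. The same holds for $\ell'$, so the products converge in $L^1$.
\end{proof}

\subsection{$1$-Goodness Alone Implies a Variance Bound}\label{sec:upper}

\begin{theorem}\label{thm:main}
Suppose that every sensor uses a $1$-Good TCF. For every query $(P,f)$ and every guess function $g$, the estimates $V_\ell$ are pairwise uncorrelated, and
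\[
\E(\hat n^g_P)=n_{P,f},\qquad\qquad
\sigma^2(\hat n^g_P)\le\sum_{\ell\in P\cap U}\Phi_g(b_\ell,\mathbf v_\ell).
\]
\end{theorem}
\begin{proof}
\textbf{One identifier.} Fix $\ell$, and condition on the seed and all other hash values. This fixes the numbers $F_{j,\ell}$. The sensors with $x_\ell<\theta_j$ are exactly those with $x_\ell<F_{j,\ell}$, and for them $\theta_j=F_{j,\ell}$. They come first, and in the same order, whether we sort by $\theta_j$ or by $F_{j,\ell}$. The remaining sensors contribute nothing to~\eqref{eq:rule}. We may therefore evaluate~\eqref{eq:rule} with the constants $F_{j,\ell}$ in place of the $\theta_j$.

Let $t_1\ge\dots\ge t_m$ be these constants in sorted order, let $t_0=1$, and let $d_i=d_g(b_\ell,[m]\setminus K_i)$. Since $d_0=f(b_\ell)$, $d_m=0$, and $M_\ell(t_0)=1$, summation by parts gives
\[
V_\ell=\sum_{i=1}^m(d_{i-1}-d_i)M_\ell(t_i)=f(b_\ell)+\sum_{i=1}^m d_{i-1}\bigl(M_\ell(t_i)-M_\ell(t_{i-1})\bigr).
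\]
By~\eqref{eq:moments}, the increments on the right have mean zero, are uncorrelated, and have variances $1/t_i-1/t_{i-1}$. So the conditional mean of $V_\ell$ is $f(b_\ell)$, and its conditional variance is
\[
\sum_{i=1}^m d_{i-1}^2\Bigl(\frac1{t_i}-\frac1{t_{i-1}}\Bigr)=\int_0^\infty d_g\bigl(b_\ell,B(z)\bigr)^2\,dz,
\qquad\text{where } B(z)=\{j:Z_{j,\ell}>z\}.
\]
Now remove the conditioning. For $B\ne\emptyset$, let $y_{\ell,B}$ be the expected length of $\{z\ge0:B(z)=B\}$. Then $\E V_\ell=f(b_\ell)$, and
\begin{equation}\label{eq:exact}
\sigma^2(V_\ell)=\sum_{B\neq\emptyset} y_{\ell,B}\,d_g(b_\ell,B)^2,\qquad\qquad \sum_{B\ni j}y_{\ell,B}=\E Z_{j,\ell}=v_{j,\ell}.
\end{equation}
Thus $(y_{\ell,B})_B$ is feasible in~\eqref{eq:phi}, and $\sigma^2(V_\ell)\le\Phi_g(b_\ell,\mathbf v_\ell)$.

\runin{Two identifiers.} By M\"obius inversion there are constants $a_{\ell,J}$ such that $g(K,b_\ell\cap K)=\sum_{\emptyset\ne J\subseteq K}a_{\ell,J}$ for all $K$. The $i$th coefficient in~\eqref{eq:rule} is the sum of $a_{\ell,J}$ over the sets $J$ with $j_i\in J\subseteq K_i$. For each such set, $\min_{j\in J}\theta_j=\theta_{j_i}$. Hence
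\[
V_\ell=\sum_{J\ne\emptyset}a_{\ell,J}\,M_\ell\bigl(\min_{j\in J}\theta_j\bigr).
\]
By Lemma~\ref{lem:stop}, each of these minima is $1$-Good, and the corresponding $M_\ell$ has variance $\E\max_{j\in J}Z_{j,\ell}<\infty$. Lemma~\ref{lem:cov} and bilinearity show that $V_\ell$ and $V_{\ell'}$ are uncorrelated for $\ell\ne\ell'$. Summing over $P\cap U$ finishes the proof.
\end{proof}

ThetaUnion is the guess rule with $g(K,\cdot)=0$ for all $K\ne[m]$. In particular,
\begin{equation}\label{eq:tu}
\sigma^2(\hat n^U_P)=\sum_{\ell\in P\cap U}\E\max_j Z_{j,\ell},
\qquad\qquad
\sigma^2(\hat n^*_P)=\sum_{\ell\in P\cap U}v_\ell(A^*).
\end{equation}

\subsection{Guess Rules Are Optimal}\label{sec:lower}

Fix $f$. A \emph{combining rule} is any measurable real function of $P$ and the $m$ sketches. It need not be nonnegative, or a sum over identifiers. It is \emph{unbiased} if its mean is $n_{P,f}$ for all streams, all $P$, and all $1$-Good TCFs. In the \emph{$N$-copy instance} of a pattern $b$, the property $P$ is a fixed set of $N$ identifiers, each of them has pattern $b$, and the streams contain nothing else.

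\begin{theorem}\label{thm:opt}
For every unbiased combining rule and every $N\ge1$, there is a guess function $g$ with the following property. For every $b\ne\emptyset$ and every $\mathbf v\in[0,\infty)^m$, the supremum of the rule's variance on the $N$-copy instance of $b$, over $1$-Good TCFs with $v_{j,\ell}\le v_j$ for all $j$ and $\ell$, is at least $N\,\Phi_g(b,\mathbf v)$.
\end{theorem}

So if any unbiased rule guarantees a variance of at most $\sum_{\ell\in P\cap U}\varphi(b_\ell,\mathbf v_\ell)$, with $\varphi$ nondecreasing in $\mathbf v$, then $\varphi\ge\Phi_g$ for a single $g$, and Theorem~\ref{thm:main} already provides that guarantee. The proof uses the following way of constructing guess functions.

\begin{lemma}\label{lem:helly}
Let $s(b,B)\in[0,\infty]$ be given for all $b$ and all $B\ne\emptyset$. Suppose that $s(\emptyset,B)=0$, and that $|f(b)-f(b')|\le s(b,B)+s(b',B)$ whenever $b\setminus B=b'\setminus B$. Then some guess function satisfies $|d_g(b,B)|\le s(b,B)$ for all $b$ and all $B\ne\emptyset$.
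\end{lemma}
\begin{proof}
Fix $B\neq\emptyset$ and $a\subseteq[m]\setminus B$. For each $b$ with $b\setminus B=a$, take the closed interval with center $f(b)$ and radius $s(b,B)$. These finitely many intervals meet pairwise, so they have a common point. Let $g([m]\setminus B,a)$ be such a point. When $a=\emptyset$, one of the intervals is $\{0\}$, so this value is $0$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $0<\delta<1/N$. Let $Y_{b,B}$ be the output of the rule on the $N$-copy instance of $b$ when the sensors in $B$ use the constant threshold $\delta$ and the others use the threshold $1$.

Suppose that $b\setminus B=b'\setminus B$. The sketches for $b$ and $b'$ coincide unless one of the $N$ hash values is below $\delta$. So $D=Y_{b,B}-Y_{b',B}$ is nonzero with probability at most $N\delta$, while $\E D=N(f(b)-f(b'))$. By Cauchy--Schwarz, $\E D^2\ge(\E D)^2/(N\delta)$. Therefore
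\begin{equation}\label{eq:twopoint}
\sigma(Y_{b,B})+\sigma(Y_{b',B})\ \ge\ \sigma(D)\ \ge\ N\,|f(b)-f(b')|\sqrt{\frac1{N\delta}-1}.
\end{equation}
Put $s_\delta(b,B)=\sigma(Y_{b,B})\sqrt{\delta/N}$. Choose a sequence $\delta\to0$ along which all these numbers converge in $[0,\infty]$, and call the limits $s(b,B)$. The output on empty streams is constant, so $s(\emptyset,B)=0$. Inequality~\eqref{eq:twopoint} gives the other hypothesis of Lemma~\ref{lem:helly}. Let $g$ be the guess function supplied by that lemma.

Now fix $b$ and $\mathbf v$, and let $y$ be optimal in~\eqref{eq:phi}. For small $\delta$, let the seed select each nonempty $B$ with probability $\delta y_B$, and $B=\emptyset$ otherwise. The sensors in $B$ use the threshold $\delta$ and the others use $1$. These TCFs are $1$-Good, and
\[
v_{j,\ell}=\sum_{B\ni j}\delta y_B\,(1/\delta-1)\le v_j .
\]
Conditioning on the seed shows that the variance of the rule is at least
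\[
\sum_{B:\,y_B>0}\delta y_B\,\sigma^2(Y_{b,B})=N\sum_{B:\,y_B>0}y_B\,s_\delta(b,B)^2 .
\]
Along the chosen sequence, the limit is at least $N\sum_B y_B\,d_g(b,B)^2=N\Phi_g(b,\mathbf v)$.
\end{proof}

For bounds that are linear in the single-sensor variances, the answer can be stated without guess functions. Write $w(B)=\sum_{j\in B}w(j)$, and let $\triangle$ denote symmetric difference.

\begin{corollary}\label{cor:linear}
Let $w_b\in[0,\infty)^m$ be given for each pattern $b$, with $w_\emptyset=0$. There is an unbiased combining rule whose variance is always at most $\sum_{\ell\in P\cap U}\sum_j w_{b_\ell}(j)\,v_{j,\ell}$ if and only if
\[
|f(b)-f(b')|\ \le\ \sqrt{w_b(b\triangle b')}+\sqrt{w_{b'}(b\triangle b')}\qquad\text{for all }b,b'.
\]
\end{corollary}
\begin{proof}
For necessity, take $N=1$ and $B=b\triangle b'$ in~\eqref{eq:twopoint}, and use $\sigma^2(Y_{b,B})\le w_b(B)(1/\delta-1)$ and the same bound for $b'$. For sufficiency, apply Lemma~\ref{lem:helly} with $s(b,B)=\sqrt{w_b(B)}$, which is nondecreasing in $B$. Every feasible $y$ then satisfies $\sum_By_Bd_g(b,B)^2\le\sum_By_Bw_b(B)\le\sum_jw_b(j)v_j$, so Theorem~\ref{thm:main} gives the bound.
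\end{proof}

\runin{Remark.} Theorem~\ref{thm:opt} concerns the worst case over samplers with given variances, and its hard samplers use the shared seed. It does not rule out better estimators for one particular sampler. The lower bound in Corollary~\ref{cor:linear} uses only constant thresholds.

\subsection{Handling Set Expressions}\label{sec:expr}

Let $f$ take values in $\{0,1\}$. The \emph{certified rule} is the guess rule with
\[
g(K,a)=\min\{f(b):b\cap K=a\}.
\]
Its guess changes from $0$ to $1$ as soon as the sketches read so far prove that $f(b_\ell)=1$. Its output is therefore nonnegative.

A block $B$ is \emph{sensitive} at $b$ if $f(b\triangle B)\ne f(b)$. Let $\fbs_f(b;\mathbf v)$ be the largest total weight that can be placed on sensitive blocks, using nonnegative weights, so that the blocks containing $j$ weigh at most $v_j$ for each $j$. For $\mathbf v=(1,\dots,1)$ this is the \emph{fractional block sensitivity} of $f$ at $b$ \cite{Tal,GSS}.

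\begin{corollary}\label{cor:fbs}
For all $1$-Good TCFs, the certified rule is unbiased, its variance is at most that of ThetaUnion, and its variance is at most
\[
\sum_{\ell\in P:\ f(b_\ell)=1}\fbs_f(b_\ell;\mathbf v_\ell).
\]
Conversely, for every nonnegative unbiased rule and every $b$ with $f(b)=1$, the supremum in Theorem~\ref{thm:opt} is at least $N\fbs_f(b;\mathbf v)$.
\end{corollary}
\begin{proof}
If $f(b)=0$, then $d_g(b,B)=0$. If $f(b)=1$, then $d_g(b,B)$ is $1$ when $B$ contains a sensitive block, and $0$ otherwise. Moving weight from $B$ to a subset preserves feasibility in~\eqref{eq:phi}, so $\Phi_g(b,\mathbf v)=f(b)\fbs_f(b;\mathbf v)$. ThetaUnion has error $f(b)$ for every nonempty $B$. The comparison with it follows from~\eqref{eq:exact}, because $y_{\ell,B}$ does not depend on $g$.

A nonnegative unbiased rule returns $0$ almost surely when the answer is $0$. In the proof of Theorem~\ref{thm:opt} we thus have $s(b',B)=0$ whenever $f(b')=0$. Hence $s(b,B)\ge1$ whenever $f(b)=1$ and $B$ contains a sensitive block. So that proof applies with $g$ equal to the certified guess function.
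\end{proof}

For example, take the query ``in at least $r$ streams'' and a pattern of size $s\ge r$. The minimal sensitive blocks are the subsets of $b$ of size $s-r+1$. Weighting them equally is optimal for $\mathbf v=(1,\dots,1)$, and gives the factor $s/(s-r+1)$ stated in the introduction.

\runin{Intersections.} Here $\fbs_f([m];\mathbf v)=\sum_jv_j$, so nonnegative rules must lose a factor of $m$. A signed rule can avoid this factor by spreading the error over one stream. Let $g(K,a)=1$ if $1\in K$ and $a=K$, and let $g(K,a)=0$ otherwise. If $1\notin b$, the guess is never wrong. If $b=[m]$, it is wrong only when $1\in B$. For any other $b$, it is wrong only when $B\supseteq[m]\setminus b$. In each case some fixed sensor belongs to every $B$ with nonzero error, so for every $m$,
\[
\sigma^2(\hat n^g_P)\le\sum_{\ell\in P\cap A_1}\max_j v_{j,\ell}.
\]

\runin{Symmetric Differences.} For $f(b)=|b|\bmod 2$, even signed rules lose a factor of order $m$. Every $g$ satisfies $d_g(b,\{j\})^2+d_g(b\triangle\{j\},\{j\})^2\ge1/2$. Summing over $j$ and averaging over $b$ shows that $\Phi_g(b,(1,\dots,1))\ge m/4$ for some $b$.

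\subsection{Monotonicity on Average Suffices for Unions}\label{sec:union}

For a union, the certified rule is $\hat n^{\mathrm{cert}}_P=\sum_{\ell\in P\cap U}M_\ell(\max_{j\in b_\ell}\theta_j)$. The only sensitive block at $b\neq\emptyset$ is $b$ itself, so Corollary~\ref{cor:fbs} gives
\begin{equation}\label{eq:union}
\sigma^2(\hat n^{\mathrm{cert}}_P)\le\sum_{\ell\in P\cap U}\ \min_{j:\,\ell\in A_j}v_{j,\ell}.
\end{equation}
To compare this with the concatenated stream, suppose that all sensors use the same TCF.

\begin{condition}[Monotonicity on Average]\label{cond:avg}
For all streams $A_0,A_1,A_2$, and every $\ell$ that occurs in $A_1$ but not in $A_0$, we have $v_\ell(A_1)\le v_\ell(A_0\circ A_1\circ A_2)$.
\end{condition}

Letting $x_\ell\to0$ in the definition of monotonicity shows that every monotone $1$-Good TCF satisfies this condition.

\begin{theorem}\label{thm:union}
Let $T$ be a $1$-Good TCF. If $T$ satisfies Condition~\ref{cond:avg}, then $\sigma^2(\hat n^{\mathrm{cert}}_P)\le\sigma^2(\hat n^*_P)$ for all $m$, all streams, and all $P$. The converse holds if $T$ ignores repeated occurrences of an identifier.
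\end{theorem}
\begin{proof}
If $A_j$ is the first stream containing $\ell$, the condition gives $v_{j,\ell}\le v_\ell(A^*)$. Now compare~\eqref{eq:union} with~\eqref{eq:tu}. For the converse, take $A_0,A_1,A_2,\ell$ as in the condition. Deleting $\ell$ from $A_2$ does not affect the threshold of the concatenation. For the resulting three streams and $P=\{\ell\}$, the two variances are exactly $v_\ell(A_1)$ and $v_\ell(A_0\circ A_1\circ A_2)$.
\end{proof}

\section{Alpha Algorithm}\label{sec:alpha}

The Alpha Algorithm \cite{DLRT} has a target size $k\ge1$, and uses $\alpha=k/(k+1)$. It ignores repeats, and keeps a counter $i$ that stays at $0$ during the first $k$ identifiers. Each later identifier is \emph{accepted} if its hash value is less than $\alpha^i$, and each acceptance increments $i$. The final threshold is $\alpha^i$. This TCF is $1$-Good \cite[Theorem 4.1]{DLRT}, but it is not monotone, and ThetaUnion can violate~\eqref{eq:dlrt} with it \cite[Section 4.5]{DLRT}.

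\subsection{The Alpha Algorithm Is Monotone on Average}

\begin{theorem}\label{thm:alphaunion}
If $\ell$ is the $p$th distinct identifier of $A$, then
\begin{equation}\label{eq:alphav}
v_\ell(A)=\frac{(n_A-k)_+}{k}+\frac{(p-k-1)_+}{k^2}.
\end{equation}
Consequently, $\sigma^2(\hat n^{\mathrm{cert}}_P)\le\sigma^2(\hat n^*_P)$ for the union of any number of streams, with any overlaps.
\end{theorem}
\begin{proof}
Run the algorithm with $x_\ell=0$ and follow $Y=\alpha^{-i}$, which starts at $1$ and ends at $1/F_\ell$. After the first $k$ identifiers, each identifier other than $\ell$ adds $Y/k$ to $Y$ with probability $1/Y$. It therefore adds $1/k$ to $\E Y$. If $p>k$, then $\E Y=(p-1)/k$ just before $\ell$ arrives. Since $\ell$ is always accepted, it adds $(p-1)/k^2=1/k+(p-k-1)/k^2$ to $\E Y$. This proves~\eqref{eq:alphav}.

If $\ell\notin A_0$, then passing from $A_1$ to $A_0\circ A_1\circ A_2$ decreases neither $n_A$ nor $p$. So Condition~\ref{cond:avg} holds, and Theorem~\ref{thm:union} applies.
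\end{proof}

\subsection{Variance of the Alpha Algorithm Under ThetaUnion}

We now bound the loss of the original combining rule. Let $R(m,k)$ be the supremum of $\sigma^2(\hat n^U_P)/\sigma^2(\hat n^*_P)$ for the Alpha Algorithm, over all $m$ streams with $n_U>k$ and all $P$ that meet $U$. Since $P$ is arbitrary, an upper bound on $R$ applies to every set expression. By Corollary~\ref{cor:fbs}, it also applies to the certified rule.

Let $\omega_0=2.1461\ldots$ be the positive solution of $e^{\omega}=e(1+\omega)$, and put
\[
\kappa=\frac{e^{\omega_0}-1}{\omega_0}=e+\frac{e-1}{\omega_0}=3.5189\ldots,
\qquad\qquad
\Delta=\sqrt{\frac{\ln m}{k}}.
\]

\begin{theorem}\label{thm:alpha}
The following hold for $m\ge2$ and $k\ge1$, with absolute implied constants.
\begin{enumerate}
\item[(a)] $R(m,k)\le\kappa+12/k$. Moreover, $\sup_mR(m,k)\to\kappa$ as $k\to\infty$.
\item[(b)] If $\Delta<1$, then $R(m,k)\le(1+O(k^{-1/2}))/(1-\Delta)$. If $m\to\infty$ and $\Delta\to0$, then $R(m,k)=1+(1+o(1))\Delta$.
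\item[(c)] $R(m,k)=1+\Theta(\min\{1,\Delta\})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:alpha}. The theorem is consistent with the small violations observed in \cite{DLRT}: a violation of~\eqref{eq:dlrt} by a fixed factor requires a number of streams exponential in $k$. When $m$ is fixed, or $\ln m$ is proportional to $k$, we determine $R-1$ only up to a constant factor.

\section{Detailed Overview of Prior Work}\label{sec:prior}

\subsection{Rules for Combining Threshold Samples}

\noindent\textbf{Bottom-$k$ Sketches.}
Cohen and Kaplan \cite{CK09} introduced two ways to combine bottom-$k$ (KMV) sketches. Their short combination became ThetaUnion. Their long combination is the certified rule for unions, and for bottom-$k$ sketches they proved that it is unbiased, has zero covariances, and dominates the short combination. Cohen, Kaplan, and Sen \cite{CKS} treated further aggregates of several samples. The technique of conditioning on all hash values but one comes from this line of work.

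\runin{General Thresholds.}
The closure of $1$-Goodness under minima, and zero covariance under a common threshold, are proved in \cite{DLRT}. Ting \cite{Ting22} developed a broader theory of substitutable thresholds. He showed that stopping times of the decreasing sequence of hash values give such thresholds, and Lemma~\ref{lem:stop} uses this connection in the opposite direction. He also showed that taking a maximum of thresholds preserves the first-order property needed for unbiasedness. Thus the unbiasedness of the certified rule for unions is not new. His composition theorem retains the higher-order properties, which control covariances, for minima. Lemma~\ref{lem:cov} supplies the covariance statement for any two $1$-Good thresholds.

\subsection{Other Related Work}

Once the thresholds are fixed, estimating $f(b_\ell)$ is a monotone estimation problem in the sense of Cohen and Kaplan \cite{CK13} and Cohen \cite{Cohen14}. In that setting the certified rule is the Horvitz--Thompson estimator, and taking the minimum consistent value as the guess yields Cohen's $L^*$ estimator. These works study admissibility and competitiveness for a given sampling scheme. Theorems~\ref{thm:main} and~\ref{thm:opt} instead concern adaptive, mutually dependent thresholds of which only the individual variances are known. Weighting the terms of a telescoping sum by inverse probabilities, as in~\eqref{eq:rule}, is also a standard device in simulation \cite{RG}. Ting \cite{Ting16} gave improved union and intersection estimators for particular sketches.

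Fractional block sensitivity was introduced in query complexity by Tal \cite{Tal} and by Gilmer, Saks, and Srinivasan \cite{GSS}, following Aaronson's randomized certificate complexity \cite{Aar}. The counter in the Alpha Algorithm is Morris's approximate counter \cite{Morris,Flajolet}, whose description by geometric waiting times is classical.

\appendix
\section{Proof of Theorem~\ref{thm:alpha}}\label{app:alpha}

\subsection{Proof Overview}

Write $u=n_U-k$ and $\omega=u/k$. A ratio of sums is at most the largest ratio of corresponding terms, and $P$ may be a singleton. So~\eqref{eq:tu} and~\eqref{eq:alphav} give
\begin{equation}\label{eq:R}
R(m,k)=\sup_{A_1,\dots,A_m,\ \ell\in U}\frac{\E\max_jZ_{j,\ell}}{v_\ell(A^*)},
\qquad\qquad \omega\le v_\ell(A^*)\le\omega(1+1/k).
\end{equation}
Here $Z_{j,\ell}=\alpha^{-I}-1$, where $I$ is the final counter of sensor $j$ when $x_\ell$ is set to $0$.

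The update $i\mapsto i+\one[x<\alpha^i]$ is nondecreasing in $i$ and nonincreasing in $x$, and it never widens the gap between two counters. This has two consequences.
\begin{enumerate}
\item[(i)] Setting $x_\ell$ to $0$ cannot lower a final counter. In lower bounds we may therefore use the unmodified counters.
\item[(ii)] If $\ell$ occurs after the first $k$ identifiers, the final counter with $x_\ell=0$ exceeds the final counter with $\ell$ deleted by at most $1$.
\end{enumerate}
Appendix~\ref{app:a} proves part (a). Appendices~\ref{app:b} and~\ref{app:c} prove the two sides of part (b), and Appendix~\ref{app:d} deduces part (c).

\subsection{The Bound for Arbitrarily Many Streams}\label{app:a}

\noindent\textbf{Upper bound.}
Every counter is at most $u$, so $Z_{j,\ell}\le e^\omega-1$. If $\omega\le\omega_0$, the ratio in~\eqref{eq:R} is at most $(e^\omega-1)/\omega\le\kappa$.

Now let $\omega>\omega_0$, so that $n_U\ge k+2$. Let $\xi$ be the $(k+1)$st smallest hash value in $U\setminus\{\ell\}$. It has the distribution $\mathrm{Beta}(k+1,n_U-k-1)$, so $\E(1/\xi)=(n_U-1)/k\le1+\omega$. Set $x_\ell=0$, and suppose that some sensor finishes with counter $I$. If $I\ge k+2$, its last $k+2$ accepted identifiers have hash values below $\alpha^{I-k-2}$, and at least $k+1$ of them differ from $\ell$. So $\xi<\alpha^{I-k-2}$, an inequality that is trivial if $I<k+2$. With $\gamma=(1+1/k)^2$, we obtain $\alpha^{-I}\le e\gamma/\xi$ for all sensors at once. The ratio in~\eqref{eq:R} is thus at most
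\[
\frac{e\gamma(1+\omega)-1}{\omega}\le e\gamma+\frac{e\gamma-1}{\omega_0}=\kappa+e\Bigl(1+\frac1{\omega_0}\Bigr)(\gamma-1)\le\kappa+\frac{12}k .
\]

\runin{Lower bound.}
Let $u=\lceil\omega_0k\rceil$, and take as streams all orderings of $U$. Fix $0<\varepsilon<1$ and put $i=\lfloor(\omega_0-\varepsilon)k\rfloor$. Let $x_{(r)}$ be the $r$th smallest hash value. One of the streams begins with the $k$ largest hash values and continues with $x_{(i)},x_{(i-1)},\dots,x_{(1)}$. Its counter reaches $i$ provided that $x_{(r)}<\alpha^{i-r}$ for all $r\le i$. Using $\alpha\ge e^{-1/k}$ and $e^{z-1}\ge z$, we have
\[
\alpha^{i-r}\ \ge\ \frac{e^{\varepsilon}\,e^{r/k-1}}{1+\omega_0}\ \ge\ \frac{r/k+\varepsilon/e}{1+\omega_0}\ \ge\ \frac r{n_U}+\frac\varepsilon9 .
\]
By the Glivenko--Cantelli theorem, the proviso holds with probability tending to $1$ as $k\to\infty$. Hence $\liminf_k\sup_mR(m,k)\ge(e^{\omega_0-\varepsilon}-1)/\omega_0$. Letting $\varepsilon\to0$ proves part (a).

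\subsection{The Upper Bound in Terms of $m$}\label{app:b}

Let $\psi(z)=\ln z-1+1/z$. Expanding in powers of $1-1/z$ shows that $2\psi(z)\ge(1-1/z)^2$ for $z\ge1$.

\begin{lemma}\label{lem:tail}
Let $C_s$ be the counter after $k+s$ distinct identifiers with random hash values. For $s\ge0$ and $z\ge1$,
\[
\Pr\bigl(\alpha^{-C_s}-1>zs/k\bigr)\le e^{-2k\psi(z)}.
\]
\end{lemma}
\begin{proof}
Let $i$ be the least integer for which $\mu:=k(\alpha^{-i}-1)$ exceeds $zs$. The number $X$ of steps needed for the counter to reach $i$ is a sum of independent geometric variables with means $a_r=\alpha^{-r}$, for $0\le r<i$. The event in question implies $X\le s\le\mu/z$. Summing geometric series gives $\sum_ra_r=\mu$ and
\[
\sum_ra_r(a_r-1)=\frac{k^2(\alpha^{-2i}-1)}{2k+1}-\mu\le\frac k2(\alpha^{-2i}-1)-\mu=\frac{\mu^2}{2k}.
\]
A geometric variable of mean $a$ has Laplace transform $1/(1+a(e^t-1))$. So for $t\ge0$,
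\[
-\frac{d}{dt}\ln\E e^{-tX}=\sum_r\frac{a_r}{1+(a_r-1)(1-e^{-t})}\ \ge\ \sum_r\frac{a_r}{1+(a_r-1)t}\ \ge\ \frac{\mu}{1+t\mu/(2k)},
\]
where the last step is Jensen's inequality with weights $a_r/\mu$. Integrating, $\E e^{-tX}\le(1+t\mu/(2k))^{-2k}$. The lemma follows from $\Pr(X\le\mu/z)\le e^{t\mu/z}\E e^{-tX}$ with $t=2k(z-1)/\mu$.
\end{proof}

If $\ell$ is absent from $A_j$ or among its first $k$ identifiers, then $Z_{j,\ell}=\alpha^{-C_s}-1$ for some $s\le u$. Otherwise, fact (ii) gives $Z_{j,\ell}\le(1+1/k)(\alpha^{-C_s}-1)+1/k$ for some $s\le u-1$. In both cases Lemma~\ref{lem:tail} yields
\[
\Pr\bigl(Z_{j,\ell}>(1+1/k)\,z\,\omega\bigr)\le e^{-2k\psi(z)}\qquad(z\ge1).
\]
Let $z_0=1/(1-\Delta)$, so that $m\le e^{2k\psi(z_0)}$. For $y\ge1$ we have $\psi(z_0y)-\psi(z_0)=\ln y-(1-1/y)/z_0\ge\psi(y)$. A union bound over the sensors now gives
\[
\frac{\E\max_jZ_{j,\ell}}{(1+1/k)\,\omega}\le z_0+\int_{z_0}^\infty me^{-2k\psi(z)}dz\le z_0\Bigl(1+\int_1^\infty e^{-2k\psi(y)}dy\Bigr).
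\]
The last integrand is at most $e^{-k(y-1)^2/4}$ on $[1,2]$, and at most $e^{-2(k-1)\psi(2)}e^2/y^2$ on $[2,\infty)$. So the integral is $O(k^{-1/2})$. This proves the first claim of part (b). It also proves the upper bound in the second claim, since $k^{-1/2}=o(\Delta)$ when $m\to\infty$.

\subsection{The Lower Bound in Terms of $m$}\label{app:c}

Consider any sequence of parameters with $m\ge2$ and $\Delta\to0$. Take $u=\lceil k\Delta^{3/4}\rceil$. Then $u\to\infty$ and $\omega\sim\Delta^{3/4}$, so $\omega^2+1/k=o(\Delta)$. In a set $U$ of $k+u$ identifiers, fix disjoint groups $Q_1,\dots,Q_u$ of size $L=\lfloor(k+u)/u\rfloor\to\infty$. Each stream selects one member of each group. It lists the $k$ unselected identifiers first, and then the selected ones in the order of their groups.

Let $D_j$ be the number of indices $t$ for which stream $j$'s selection from $Q_t$ has hash value at least $\alpha^{t-1}$. The counter is at most $t-1$ when that selection arrives, so the final counter is at least $u-D_j$. Put $q_t=1-\alpha^{t-1}\le\omega$ and $\lambda=\sum_tq_t=\E D_j$. Then
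\[
\lambda\le u\omega/2,\qquad \lambda\sim u\omega/2,\qquad \ln m=o(\lambda),\qquad \sqrt{2\lambda\ln m}\sim u\Delta .
\]

\begin{lemma}\label{lem:reduce}
Let $c>0$ be a constant. If the selections satisfy $\E\min_jD_j\le\lambda-cu\Delta$, then $R(m,k)\ge1+(c-o(1))\Delta$.
\end{lemma}
\begin{proof}
The largest counter has mean at least $u(1-\omega/2+c\Delta)$. By Jensen's inequality, $\E\max_jZ_{j,\ell}\ge e^x-1\ge x+x^2/2$, where
\[
x=u(1-\omega/2+c\Delta)\ln(1+1/k)=\omega\bigl(1-\omega/2+c\Delta-O(1/k)\bigr).
\]
Hence $x+x^2/2=\omega(1+c\Delta+o(\Delta))$, and~\eqref{eq:R} finishes the proof.
\end{proof}

Now suppose that $m\to\infty$. Make all selections uniformly and independently at random. Given the hash values, the $D_j$ are independent, and each is a sum of independent Bernoulli variables with means $p_t$. Here $p_t$ is the fraction of $Q_t$ with hash value at least $\alpha^{t-1}$. The sum $\sum_tp_t$ has mean $\lambda$ and variance at most $\lambda/L$, and $\E\sum_tp_t^2\le\lambda(\omega+1/L)$. So with probability $1-o(1)$ over the hash values, $D_j$ has conditional mean $\lambda+o(\sqrt\lambda)$ and conditional variance $(1+o(1))\lambda$.

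We use Kolmogorov's converse exponential inequality \cite[Lemma 8.1]{LT} in the following form. If $W$ is a sum of independent centered variables bounded by $1$ in absolute value, and $y\to\infty$ with $y=o(\sigma(W))$, then $\Pr(W\le-y\sigma(W))\ge e^{-(1+o(1))y^2/2}$.

Fix $0<\eta<1/3$ and take $y=(1-\eta)\sqrt{2\ln m}$. For hash values as above, each $D_j$ is at most $\lambda-(1-2\eta)u\Delta$ with conditional probability at least $m^{-(1-\eta)^2-o(1)}$. By conditional independence, $\min_jD_j\le\lambda-(1-2\eta)u\Delta$ with probability $1-o(1)$. On the remaining event we use $\min_jD_j\le\lambda+|D_1-\lambda|$, where $\E|D_1-\lambda|\le\sqrt\lambda=o(u\Delta)$. Thus eventually $\E\min_jD_j\le\lambda-(1-3\eta)u\Delta$. The selections are independent of the hash values, so some fixed choice of them does at least as well. Lemma~\ref{lem:reduce} completes the proof of part (b), since $\eta$ is arbitrary.

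\subsection{Completing the Proof of Theorem~\ref{thm:alpha}}\label{app:d}

The upper bound in part (c) follows from part (b) when $\Delta\le1/2$, and from part (a) otherwise.

For the lower bound, we first treat $m=2$. In the construction of Appendix~\ref{app:c}, let the two streams select different members of every group. Then $D_1$ and $D_2$ are independent, each with variance $(1-o(1))\lambda\to\infty$. By the central limit theorem,
\[
\E\min(D_1,D_2)=\lambda-\tfrac12\E|D_1-D_2|\le\lambda-\Omega(\sqrt\lambda).
\]
So Lemma~\ref{lem:reduce} gives $R(2,k)\ge1+\Omega(k^{-1/2})$ for large $k$. This extends to all $k$, because $R(2,k)>1$ always. Indeed, take two orderings of $k+2$ identifiers with $\ell$ first in $A_1$ and last in $A_2$. Then $v_\ell(A_2)>v_\ell(A^*)$ by~\eqref{eq:alphav}.

Adding empty streams shows that $R$ is nondecreasing in $m$. So the bound for $m=2$ proves part (c) whenever $m$ or $k$ is bounded. By part (b), there are constants $m_0$ and $\Delta_0>0$ such that $R\ge1+\Delta/2$ whenever $m\ge m_0$ and $\Delta\le\Delta_0$. In the remaining case $\Delta>\Delta_0$ and $k$ is large, and we apply this last bound with $\lfloor e^{\Delta_0^2k}\rfloor\le m$ streams. \qed

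\end{document}
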